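\documentclass[format=acmsmall, review=false, screen=true, nonacm]{acmart}
\usepackage{amsmath, amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\Alg}{\mathit{Alg}}
\newcommand{\Opt}{\mathit{Opt}}
\newcommand{\Sol}{\mathit{Sol}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Online Allocation with Traffic Spikes: A Proof by Moving One Item}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Robust Budgeted Allocation, items drawn from a known forecast are interleaved with items chosen by an adversary. Esfandiari, Korula and Mirrokni bounded the competitive ratio in terms of the unknown fraction $\lambda$ of the optimum that comes from the forecast. They obtained $\lambda+(1-\lambda)^2(1-1/e)$ for unweighted instances and a numerically evaluated curve for weighted instances, by solving two factor-revealing programs. We give one short proof of both guarantees, for a single deterministic algorithm. The proof considers the effect of moving one item, and finishes with an inequality in one variable. It uses no factor-revealing program, graph decomposition or rounding. In the unweighted case it yields the optimal ratio $1-(1-\lambda)e^{\lambda-1}$, which Kumar et al.\ obtained for fractional matching with an exact forecast by means of the matching skeleton.
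\end{abstract}

\maketitle

\section{Introduction}

An Internet advertising system must assign each impression to an advertiser as soon as it appears, without exceeding any advertiser's budget. This is the \emph{Budgeted Allocation} or \emph{AdWords} problem. When bids are small relative to budgets, the Balance algorithm achieves the optimal competitive ratio $1-1/e$ against an adversary~\cite{KP,MSVV,BJN}, while ratios close to $1$ are possible for stochastic input~\cite{DH}.

Real traffic often consists of a predictable stream together with unpredictable spikes. Esfandiari, Korula and Mirrokni~\cite{EKM} model this by letting an adversary insert arbitrary items among i.i.d.\ draws from a known distribution. Suppose the draws contribute a fraction $\lambda$ of the optimum. The main result of~\cite{EKM} is that, without knowing $\lambda$ and up to vanishing errors, one can achieve the ratio $\lambda+(1-\lambda)^2(1-1/e)$ on unweighted instances, and a ratio $\rho(\lambda)$, recalled in Section~\ref{sec:weighted}, on weighted instances. Each bound is proved by writing a mathematical program and repeatedly transforming its solutions until they take a special form. That paper also shows that no algorithm beats $1-(1-\lambda)e^{\lambda-1}$.

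The closest later work, and the simplest earlier argument we know, is by Kumar, Purohit, Schild, Svitkina and Vee~\cite{KPSSV}. They attain $1-(1-\lambda)e^{\lambda-1}$ for unweighted fractional matching when the predictable items are known exactly. Their proof decomposes the predicted graph into its matching skeleton~\cite{GKK}, gives a primal-dual analysis of water-filling, and then extends the result from graphs with a perfect matching to arbitrary graphs.

\paragraph{Our Results and Technique}
We prove both guarantees of~\cite{EKM} in their original model, the unweighted one with the optimal ratio (Theorems~\ref{thm:unweighted} and~\ref{thm:weighted}). Our contribution is the proof. We do not revisit the hardness theorem of~\cite{EKM} or its results on simultaneous approximation.

The algorithm maximizes a concave potential, first over all the forecast items and then greedily for each unexpected item. Consequently, no item would add more potential by going where the optimal solution sends it. Summing this observation over the forecast items gives one inequality, and summing it over the other items gives a second. We add the two and bound the result separately at each agent.

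The matching skeleton is replaced by a simple fact: when weights are equal, a comparison between the marginal potentials of two agents remains true after both are truncated at a common level. Thus we never sort or group the agents, or assume a perfect matching. Omitting the truncation gives the weighted theorem. The outside facts we use are the Chernoff bound, the existence of an augmenting path for a non-maximum matching, and, only for the comparison with $\rho$, the minimax theorem.

\subsection{Other Related Work}

{\bf \noindent Mixed arrival models.}
Several ingredients come from~\cite{EKM}: reserving capacity for a slightly reduced expected instance, choosing the reservation to maximize an exponential potential, and using its first-order optimality. Continuing water-filling from the reserved loads, as we do, is the approach of~\cite{KPSSV}. Other ways of combining stochastic and adversarial input are studied in~\cite{MOZ,HJM}.

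{\bf \noindent Concave potentials.}
Lemma~\ref{lm:online} is the classical analysis of Balance~\cite{MSVV,BJN}, started from nonzero loads. Allocating a batch of items by maximizing a concave function, and then checking a scalar inequality at each agent, is an established method for multi-stage matching~\cite{FNS,FN,JM,LMP}; see the tutorial~\cite{NU}. Our truncation step is an instance of the known principle that a balanced unweighted assignment optimizes many objectives at once~\cite{HLLT,FNS}.

\section{Preliminaries and Techniques}

\subsection{Model}

Each agent $j$ has a capacity $c_j>0$. An item $i$ arrives with weights $w_{ij}>0$ on its edges to agents, and is either assigned to one neighbor or discarded. The \emph{load} of $j$ is the weight assigned to it divided by $c_j$, and may not exceed $1$. The value of an allocation is its total weight. We write $\Alg$ for the value obtained by the algorithm and $\Opt$ for the offline optimum. An instance is \emph{unweighted} if all edges have the same weight. Throughout, $\eta\le1$ is an upper bound on every $w_{ij}/c_j$. The large-degree assumption of~\cite{EKM} is that $\eta\to0$.

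The algorithm is given the agents and a \emph{forecast} $(D,f)$. Here $f\ge 2$ is an integer, and $D$ gives probability $p_\tau>0$ to each item type $\tau$ in its support. The type of an item is visible and determines its edges and weights. The input consists of $f$ independent draws from $D$, called \emph{stochastic} items, interleaved with finitely many other items. The adversary may choose these items and the interleaving adaptively. The algorithm is not told which items are stochastic. Its competitive ratio on the instance is $\E[\Alg]/\E[\Opt]$.

\begin{definition}
For each outcome of the draws, take an optimal allocation in which the value $V$ of the stochastic items is largest. The instance is \emph{$\lambda$-stochastic} if $\E[V]=\lambda\,\E[\Opt]$.
\end{definition}

\begin{definition}
For $\eps\in(0,1)$, the \emph{long input condition} of~\cite{EKM} holds if $\eps^2fp_\tau\ge15\ln f$ for every type $\tau$ in the support of $D$.
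\end{definition}

\subsection{Working with Forecasts}

We first remove the randomness. Let $K$ be the collection with $k_\tau=\lceil(1-\eps)fp_\tau\rceil$ items of each type $\tau$. Call the first $k_\tau$ arrivals of type $\tau$ \emph{reserved}, whoever sent them, and call all other arrivals \emph{extra}. A sequence is \emph{complete} if it has at least $k_\tau$ items of every type $\tau$, so that its reserved items form a copy of $K$. For an allocation $\Sol$ of such a sequence, let $T$ be its value on reserved items and $Y$ its value on extra items.

\begin{lemma}\label{lm:forecast}
Let $a,b\in[0,1]$. Suppose a deterministic online algorithm satisfies
\[
\Alg\ge aT+bY-5\eta\,\Opt
\]
for every complete sequence and every allocation of it. Under the long input condition, its competitive ratio on $\lambda$-stochastic instances is at least $\lambda a+(1-\lambda)b-6\eps-5\eta$. The same holds with both hypothesis and conclusion restricted to unweighted instances.
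\end{lemma}

\begin{proof}
Let $N_\tau$ count the stochastic items of type $\tau$. Call an outcome \emph{good} if $|N_\tau-fp_\tau|\le\eps fp_\tau$ for all $\tau$. By the Chernoff bound, a given type violates this with probability at most $2e^{-\eps^2fp_\tau/3}\le2f^{-5}$. The long input condition gives $\eps fp_\tau\ge1$, so there are at most $f$ types, $|K|\le f$, and $1/f\le\eps$. In particular, a bad outcome has probability at most $2f^{-4}\le1/8$.

Let $\Sol$ be the optimal allocation defining $V$. Since $T+Y=\Opt$, the quantity $aT+bY$ is within $|T-V|$ of $B=aV+b(\Opt-V)$.

In a good outcome the sequence is complete, and $(1-2\eps)N_\tau\le k_\tau\le N_\tau$. Permute the assignments of $\Sol$ among the items of each type $\tau$, so that the reserved items inherit the $k_\tau$ most valuable of the $N_\tau$ assignments of stochastic items (a discard has value $0$). Then $(1-2\eps)V\le T\le V$, and therefore $\Alg\ge B-(2\eps+5\eta)\Opt$.

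In a bad outcome, append any missing reserved items, and let $\Sol$ discard them. Let $W$ be the largest edge weight of a forecast type. Appending increases each of $\Alg$ and $\Opt$ by at most $fW$, and both $T$ and $V$ lie in $[0,fW]$. So on the original sequence $\Alg\ge B-5\eta\,\Opt-7fW$.

Every type occurs in a good outcome, so $\E[\Opt]\ge7W/8$. The term $7fW$ thus costs at most $14f^{-3}W\le16f^{-3}\E[\Opt]\le4\eps\,\E[\Opt]$ in expectation. Finally, $\E[B]=(\lambda a+(1-\lambda)b)\E[\Opt]$.
\end{proof}

\section{Robust Online Budgeted Allocation}

We use the same algorithm for weighted and unweighted instances. For $z\in[0,1]$, put
\[
\phi(z)=1-e^{z-1},\qquad \Phi(z)=\int_0^z\phi(s)\,ds=z+\phi(z)-\phi(0).
\]
The \emph{potential} of an allocation with loads $z_j$ is $\sum_jc_j\Phi(z_j)$. The algorithm is as follows.
\begin{enumerate}
\item Before any item arrives, choose an allocation of $K$ with maximum potential, called the \emph{plan}. Set the load of each agent $j$ to its load $x_j$ in the plan.
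\item Treat each reserved item as the plan prescribes. Its weight has already been counted.
\item Give each extra item to the neighbor where it increases the potential most, among those where it fits. Discard it if it fits nowhere.
\end{enumerate}
The algorithm does not use $\lambda$. As in the theorems of~\cite{EKM}, we make no claim about the time needed to compute the plan.

The function $\phi$ is decreasing and $1$-Lipschitz, with $\phi(1)=0$. Hence, for an edge $(i,j)$ whose agent has load $z$:
\begin{itemize}
\item[(P1)] if $i$ fits at $j$, adding it raises the potential by at least $w_{ij}(\phi(z)-\eta)$;
\item[(P2)] if $i$ does not fit at $j$, then $\phi(z)-\eta\le0$;
\item[(P3)] if $i$ is assigned to $j$, removing it lowers the potential by at most $w_{ij}(\phi(z)+\eta)$.
\end{itemize}

For the analysis, fix a complete sequence and any allocation $\Sol$ of it. Let $t_j$ and $y_j$ be the loads that $\Sol$ puts on $j$ with reserved and extra items respectively. Thus $t_j+y_j\le1$, $T=\sum_jc_jt_j$ and $Y=\sum_jc_jy_j$.

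\subsection{The Unweighted Case}

\begin{theorem}\label{thm:unweighted}
Under the long input condition, the competitive ratio of the algorithm on unweighted $\lambda$-stochastic instances is at least
\[
1-(1-\lambda)e^{\lambda-1}-6\eps-5\eta\;\ge\;\lambda+(1-\lambda)^2\Bigl(1-\frac1e\Bigr)-6\eps-5\eta .
\]
\end{theorem}

Lemma~\ref{lm:online} accounts for the extra items, Lemma~\ref{lm:plan} accounts for the reserved items, and Lemma~\ref{lm:combine} adds the two bounds. Except for Lemma~\ref{lm:plan}(b), they hold for arbitrary weights.

\begin{lemma}\label{lm:online}
$\Alg\ge\sum_jc_j\bigl(x_j+y_j\phi(x_j)\bigr)-\eta\,\Opt$.
\end{lemma}

\begin{proof}
Let $u_j\ge x_j$ be the final load of $j$. If $\Sol$ gives the extra item $i$ to $j$, then by (P1), (P2) and the monotonicity of $\phi$, the algorithm gains potential at least $w_{ij}(\phi(u_j)-\eta)$ when $i$ arrives. No arrival lowers the potential, so
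\[
\sum_jc_j\bigl(\Phi(u_j)-\Phi(x_j)\bigr)\ge\sum_jc_jy_j\phi(u_j)-\eta\,\Opt.
\]
Substituting $\Phi(z)=z+\phi(z)-\phi(0)$ gives
\[
\Alg=\sum_jc_ju_j\ge\sum_jc_j\bigl(x_j+y_j\phi(u_j)+\phi(x_j)-\phi(u_j)\bigr)-\eta\,\Opt.
\]
The lemma follows because $\phi(x_j)-\phi(u_j)\ge y_j(\phi(x_j)-\phi(u_j))$.
\end{proof}

\begin{lemma}\label{lm:plan}
(a) For $\psi=\phi$ we have $\sum_jc_j(x_j-t_j)\psi(x_j)\ge-2\eta\,\Opt$.

(b) In the unweighted case the same holds for $\psi=\min\{\phi,\theta\}$ with any $\theta\ge0$, and moreover $\sum_jc_j(x_j-t_j)\ge0$.
\end{lemma}

\begin{proof}
Suppose $\Sol$ gives the reserved item $i$ to $k$, and the plan gives it to $j$. We claim that
\begin{equation}\label{eq:move}
w_{ik}\bigl(\psi(x_k)-\eta\bigr)\le w_{ij}\bigl(\psi(x_j)+\eta\bigr),
\end{equation}
where the right side is read as $0$ if the plan discards $i$. First let $\psi=\phi$. The claim is clear if $k=j$, and follows from (P2) if $i$ does not fit at $k$ in the plan. Otherwise it follows from (P1) and (P3), since moving $i$ to $k$ cannot raise the potential of the plan. In the unweighted case the weights cancel, leaving $\phi(x_k)\le\phi(x_j)+2\eta$, or $\phi(x_k)\le\eta$ for a discarded item. Both statements remain true when $\phi$ is replaced by $\min\{\phi,\theta\}$. This proves the claim.

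Now sum \eqref{eq:move} over the reserved items, using $0$ as the left side for those that $\Sol$ discards. We get $\sum_jc_jt_j(\psi(x_j)-\eta)\le\sum_jc_jx_j(\psi(x_j)+\eta)$. This gives the stated bound, since $\Sol$ and the plan each have value at most $\Opt$.

For the last assertion, let $w$ be the common weight and view agent $j$ as $\lfloor c_j/w\rfloor$ slots. The plan is a maximum matching of $K$ to the slots: an augmenting path would raise one load and preserve the others, and so raise the potential. Hence its value is at least $T$.
\end{proof}

\begin{lemma}\label{lm:combine}
Let $h:[0,1]\to[0,1]$ be continuous, with $\sum_jc_j(x_j-t_j)h(x_j)\ge-4\eta\,\Opt$. Define
\[
a(h)=\min_{z\in[0,1]}\bigl(z+(1-z)h(z)\bigr),\qquad
b(h)=\min_{z\in[0,1]}\bigl(z-zh(z)+\phi(z)\bigr).
\]
Then $a(h),b(h)\in[0,1]$, and $\Alg\ge a(h)T+b(h)Y-5\eta\,\Opt$.
\end{lemma}

\begin{proof}
Both minimized expressions are nonnegative, and at most $1$ at $z=1$. By Lemma~\ref{lm:online} and the hypothesis,
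\[
\Alg+5\eta\,\Opt\ge\sum_jc_j\Bigl(x_j\bigl(1-h(x_j)\bigr)+t_jh(x_j)+y_j\phi(x_j)\Bigr).
\]
Multiply the nonnegative term $x_j(1-h(x_j))$ by $t_j+y_j\le1$. The coefficient of $c_jt_j$ is then at least $a(h)$, and that of $c_jy_j$ is at least $b(h)$.
\end{proof}

It remains to choose $h$. The choice may depend on $\lambda$, since $h$ appears only in the analysis.

\begin{proof}[Proof of Theorem~\ref{thm:unweighted}]
The function $G(z)=(1-z)e^{z-1}$ is concave on $[0,1]$, as $G''(z)=-(1+z)e^{z-1}$. Its tangent line at $\lambda$ is $\alpha z+\beta(1-z)$, where
\[
\alpha=(1-\lambda)^2e^{\lambda-1},\qquad\beta=(1-\lambda+\lambda^2)e^{\lambda-1},\qquad 0\le\alpha\le\beta\le1.
\]
Take
\[
h=\beta-\alpha+\min\{\phi,1-\beta\}.
\]
This function has values in $[0,1]$, and by Lemma~\ref{lm:plan}(b) it satisfies the hypothesis of Lemma~\ref{lm:combine}. Both $G(z)$ and $\beta(1-z)$ lie below the tangent line, so
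\[
z+(1-z)h(z)=1+(\beta-\alpha)(1-z)-\max\{G(z),\beta(1-z)\}\ge1-\alpha.
\]
Adding $\phi(z)-h(z)\ge\alpha-\beta$ gives $z-zh(z)+\phi(z)\ge1-\beta$. Therefore
\[
\lambda a(h)+(1-\lambda)b(h)\ge1-\alpha\lambda-\beta(1-\lambda)=1-G(\lambda),
\]
and Lemmas~\ref{lm:combine} and~\ref{lm:forecast} give the first bound. For the second, note that $1-G(\lambda)=\lambda+(1-\lambda)\phi(\lambda)$, and that the concave function $\phi$ lies above its chord $(1-1/e)(1-z)$.
\end{proof}

\subsection{The Weighted Case}\label{sec:weighted}

The weighted theorem of~\cite{EKM} presents its ratio as a plot. The plot is obtained by numerically minimizing the expression at the end of its proof. With $p,q$ in place of the variables $\alpha_1,\alpha_2$ used there, and $M=e/(e-1)$, this minimum is
\[
\rho(\lambda)=\min_{p,q\in[0,1]}\Bigl[(1-\lambda)\Bigl(1-\frac1e+\frac pe\Bigr)+\lambda q
+M\max\bigl\{0,\;\lambda(1-q)\phi(q)-(1-\lambda)\Phi(p)\bigr\}\Bigr].
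\]
We compare with $\rho$ directly, so no numerical evaluation is needed.

\begin{theorem}\label{thm:weighted}
Under the long input condition, the competitive ratio of the algorithm on weighted $\lambda$-stochastic instances is at least $\max\{\rho(\lambda),\,1-1/e\}-6\eps-5\eta$.
\end{theorem}

\begin{proof}
For $\mu\in[0,M]$, the function $h=\mu\phi$ has values in $[0,1]$. Since $M<2$, Lemma~\ref{lm:plan}(a) shows that it satisfies the hypothesis of Lemma~\ref{lm:combine}. By Lemma~\ref{lm:forecast}, the ratio is at least $R(\mu)-6\eps-5\eta$, where
\[
R(\mu)=\lambda a(\mu\phi)+(1-\lambda)b(\mu\phi).
\]
As $a(\phi)=b(\phi)=1-\max_zG(z)=1-1/e$, we have $R(1)=1-1/e$.

To compare with $\rho$, let
\[
L(p,q,\mu)=\lambda\bigl(q+\mu(1-q)\phi(q)\bigr)+(1-\lambda)\Bigl(1-\frac1e+\frac pe-\mu\Phi(p)\Bigr),
\]
so that $\rho(\lambda)=\min_{p,q\in[0,1]}\max_{\mu\in[0,M]}L$. The inequalities $\phi(p)\ge(1-1/e)(1-p)$ and $p\phi(p)\le\Phi(p)$ give $R(\mu)\ge\min_{p,q}L(p,q,\mu)$. Now $L$ is affine in $\mu$. It is convex in $(p,q)$, because $\Phi$ is concave and $(1-q)\phi(q)=1-q-G(q)$ is convex. The minimax theorem~\cite{Sion} states that minimum and maximum commute for a continuous convex-concave function on a product of compact convex sets. Hence
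\[
\max_\mu R(\mu)\ge\max_\mu\min_{p,q}L=\min_{p,q}\max_\mu L=\rho(\lambda).\qedhere
\]
\end{proof}

\end{document}
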